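# A direct proof that finiteness properties of t.d.l.c. groups pass to quasi-retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellano and Corob Cook proved that the properties $\mathrm{FP}_n$ and $\mathrm F_n$ of totally disconnected locally compact (t.d.l.c.) groups pass to quasi-retracts, and hence are quasi-isometry invariants. We prove this directly from the definitions. Proper permutation modules need not be projective, but they have the lifting property for maps that are equivariant up to a finite ambiguity. The lift is given by a one-line formula, and the theorem follows by comparing two resolutions. The same formula, applied to cells, handles $\mathrm F_n$.

## 1. Introduction

Throughout, $G$ and $H$ are t.d.l.c. groups, $R$ is a unital ring, and $n\in\{0,1,2,\dots,\infty\}$. Modules are *discrete*, meaning that every element has an open stabiliser.

A $G$-set $\Omega$ is *proper* if its stabilisers are compact and open. A *permutation module* will always mean $R[\Omega]$ with $\Omega$ proper, and a *resolution* will mean a resolution by such modules. A *model* for $G$ is a contractible $G$-CW complex whose cells form a proper $G$-set. Following [CC]:

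* A module has type $\mathrm{FP}_n$ if it has a resolution that is finitely generated in each degree $\le n$. The group $G$ has type $\mathrm{FP}_n$ over $R$ if the trivial module $R$ does.
* $G$ has type $\mathrm F_n$ if it has a model with finitely many orbits of cells in each dimension $\le n$.

A function $\varphi\colon G\to H$, not necessarily continuous, is *coarsely Lipschitz* if for every compact $C\subseteq G$ there is a compact $D\subseteq H$ with
$$\varphi(gC)\subseteq\varphi(g)D\qquad\text{for all }g\in G.$$
We call $G$ a *coarse retract* of $H$ if there are coarsely Lipschitz maps $i\colon G\to H$ and $r\colon H\to G$ and a compact $E\subseteq G$ with $r(i(g))\in gE$ for all $g$.

**Theorem.** *Let $G$ be a coarse retract of $H$.*

1. *If $H$ has type $\mathrm{FP}_n$ over $R$, then so does $G$.*
2. *If $H$ has type $\mathrm F_n$, then so does $G$.*

On a compactly generated group, a word metric or Cayley–Abels pseudo-metric is left-invariant, and its bounded sets are the relatively compact ones. So large-scale Lipschitz maps are coarsely Lipschitz, and quasi-retracts are coarse retracts. The Theorem therefore contains the main theorem of [CC], namely Theorem 5.5, together with Corollary 5.7 on quasi-isometry invariance.

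### Previous proofs

For finitely generated discrete groups the theorem is due to Alonso [Al], who applied Brown's criterion [Br] to Rips complexes. There is also a geometric approach to $\mathrm F_n$ through uniformly connected complexes of bounded geometry [Gr, DK], and a dynamical approach to $\mathrm{FP}_n$ [Li]. The recent extension to group pairs [LS] follows Alonso's strategy.

For t.d.l.c. groups there is an additional obstacle: permutation modules need not be projective, for instance over $\mathbb Z$. The proof in [CC] has four stages.

1. Embed discrete modules in an exact category of topological modules, and deduce a Schanuel lemma (3.8–3.12).
2. Prove Brown's criterion for $\mathrm{FP}_n$ (4.7).
3. Prove a separate criterion for compact presentability (4.9, 4.10), and reach $\mathrm F_n$ through the Hurewicz theorem (3.4, 3.13).
4. Run Alonso's argument on Rips complexes (5.5).

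One can instead use the compactness properties of Abels and Tiemeyer [AT], whose coarse invariance is nearly formal. The work then lies in identifying them with $\mathrm F_n$ and $\mathrm{FP}_n$. See [CW] for the homotopical comparison. The 2026 account [CMNS] obtains the identification from [CC, Theorem 4.7].

### What is new

The contribution is the proof in §§2–4, which uses none of the four stages. It needs no intermediate characterisation of $\mathrm F_n$ or $\mathrm{FP}_n$, no metric or local finiteness on complexes, and no separate treatment of $n=2$. Its only inputs are the following.

* Van Dantzig's theorem: every identity neighbourhood in a t.d.l.c. group contains a compact open subgroup.
* For part 2, three textbook facts on CW complexes [Ha, A.1, 4.8, 4.5]: compact sets lie in finite subcomplexes; maps can be homotoped to cellular maps, relative to a subcomplex where they are already cellular; and weakly contractible complexes are contractible.

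Building non-equivariant maps one dimension at a time is a standard idea of coarse topology [Gr, DK, KK]. Margolis [Ma] develops it into a homological algebra over metric spaces, and points out that it removes obstructions caused by torsion. What I have not found in the literature is Lemma 1. It shows that a single weakening of equivariance both accommodates the quasi-retraction and restores projectivity, over every ring.

Section 5 is not needed for the Theorem. It shows that Lemma 1 also gives short proofs of the Schanuel lemma and the homological Brown criterion of [CC].

## 2. Controlled maps

Let $\varphi\colon G\to H$ be a function. A continuous map $f\colon X\to Y$ from a $G$-space to an $H$-space is **$\varphi$-controlled** if for every compact $K\subseteq X$ there is a compact $L\subseteq Y$ with
$$f(gK)\subseteq\varphi(g)L\qquad\text{for all }g\in G.$$
We regard modules as discrete spaces. For them, the condition says that $\{\varphi(g)^{-1}f(gx):g\in G\}$ is finite for each $x$. Maps between modules are $R$-linear unless stated otherwise, but they need not be equivariant.

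Three properties are immediate from the definition.

* **(C1)** Equivariant maps are $\mathrm{id}$-controlled. A $\varphi$-controlled map followed by a $\psi$-controlled map is $\psi\varphi$-controlled. Sums and differences of $\varphi$-controlled maps of modules are $\varphi$-controlled.
* **(C2)** For $i,r,E$ as above, an $ri$-controlled map is $\mathrm{id}$-controlled: replace $L$ by $EL$.
* **(C3)** We have $f(GK)\subseteq HL$. In particular, a controlled map sends a finitely generated module into a finitely generated submodule.

Compactness of stabilisers enters through the following observation. Let $\varphi$ be coarsely Lipschitz and let $\Omega$ be a proper $G$-set. Choose a representative of each orbit. Write each $\omega\in\Omega$ as $\omega=g_\omega\omega_0$, where $\omega_0$ is the representative of its orbit, and put
$$b_\omega=\varphi(g_\omega)\in H.$$
Then for each $\omega$ there is a compact $D_\omega\subseteq H$ such that
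$$b_{g\omega}\in\varphi(g)D_\omega\qquad\text{for all }g\in G.\tag{1}$$
Indeed, $g^{-1}g_{g\omega}$ carries $\omega_0$ to $\omega$. Hence $g_{g\omega}\in gC$ for the compact set $C=g_\omega\operatorname{Stab}(\omega_0)$, and (1) follows by applying $\varphi$.

## 3. Type $\mathrm{FP}_n$

**Lemma 1.** *Let $\varphi\colon G\to H$ be coarsely Lipschitz, $\Omega$ a proper $G$-set, and $\pi\colon N\to N'$ an equivariant map of $RH$-modules. Every $\varphi$-controlled map $f\colon R[\Omega]\to N'$ with image in $\pi(N)$ lifts to a $\varphi$-controlled map $\tilde f\colon R[\Omega]\to N$.*

*Proof.* Choose any set-theoretic section $s\colon\pi(N)\to N$ of $\pi$. Define $\tilde f$ on the basis $\Omega$ by
$$\tilde f(\omega)=b_\omega\, s\big(b_\omega^{-1}f(\omega)\big).$$
Then $\pi\tilde f=f$.

As $\omega$ runs through one orbit, $b_\omega^{-1}f(\omega)=\varphi(g_\omega)^{-1}f(g_\omega\omega_0)$ takes finitely many values. So there is a finite $L\subseteq N$ with $\tilde f(\omega)\in b_\omega L$ throughout that orbit. By (1), $\tilde f(g\omega)\in\varphi(g)D_\omega L$ for all $g$. The set $D_\omega L$ is compact, hence finite. Thus the control condition holds at basis elements, and therefore at their linear combinations. ∎

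By van Dantzig's theorem, each element of a module is fixed by a compact open subgroup $U$, and so lies in the image of an equivariant map from $R[G/U]$. Thus every module is a quotient of a permutation module, which can be taken finitely generated if the module is. In particular, partial resolutions extend to resolutions.

**Proof of part 1.** Fix a resolution $Q\to R$ for $H$ that is finitely generated in degrees $\le n$. Let $m$ be an integer with $1\le m\le n$. Let $P\to R$ be a resolution for $G$ that is finitely generated in degrees $<m$. For $m=1$, such a resolution exists with $P_0=R[G/U]$. Put $P_{-1}=Q_{-1}=R$.

It suffices to show that
$$Z=\ker(\partial\colon P_{m-1}\to P_{m-2})$$
is finitely generated. We can then make $P_m$ finitely generated without changing the lower degrees, and continue by induction. This also covers $n=\infty$.

Start with $f_{-1}=f'_{-1}=\mathrm{id}_R$ and $h_{-1}=0$. These are controlled because both groups act trivially on $R$. For $k=0,1,2,\dots$, Lemma 1 gives

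* an $i$-controlled $f_k\colon P_k\to Q_k$ with $\partial f_k=f_{k-1}\partial$;
* an $r$-controlled $f'_k\colon Q_k\to P_k$ with $\partial f'_k=f'_{k-1}\partial$;
* an $\mathrm{id}$-controlled $h_k\colon P_k\to P_{k+1}$ with $\partial h_k=\mathrm{id}-f'_kf_k-h_{k-1}\partial$.

The lemma applies because each right-hand side is controlled, by (C1) and (C2), and takes values in the cycles, by the equations in the previous degree. Cycles are boundaries by exactness.

Let $z\in Z$. Then $f_{m-1}z$ is a cycle, so $f_{m-1}z=\partial q$ for some $q\in Q_m$. Hence
$$z=f'_{m-1}f_{m-1}z+\partial h_{m-1}z=\partial\big(f'_mq+h_{m-1}z\big).$$
The modules $Q_m$ and $P_{m-1}$ are finitely generated. By (C3), $f'_m(Q_m)+h_{m-1}(P_{m-1})$ lies in a finitely generated submodule $N\subseteq P_m$. So $Z=\partial N$ is finitely generated. ∎

## 4. Type $\mathrm F_n$

We repeat the argument, with a contraction in place of the section $s$. Write $I=[0,1]$.

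**Lemma 2.** *Let $\varphi\colon G\to H$ be coarsely Lipschitz. Let $X$ and $Y$ be models for $G$ and $H$, and let $A\subseteq X$ be a possibly empty $G$-subcomplex. Every $\varphi$-controlled cellular map $f\colon A\to Y$ extends to a $\varphi$-controlled cellular map $X\to Y$.*

*Proof.* Fix a vertex $y_0$ and a cellular map $c\colon Y\times I\to Y$ with $c(y,0)=y_0$ and $c(y,1)=y$. Suppose that $f$ is defined, cellular and $\varphi$-controlled on $A\cup X^{(k-1)}$.

Let $\Omega$ be the proper $G$-set of closed $k$-cells not contained in $A$. If $k=0$, put $f(\omega)=b_\omega y_0$. If $k>0$, let $\chi_\omega$ be a characteristic map for $\omega$, defined on the unit $k$-ball, and put
$$f(\chi_\omega(tu))=b_\omega\, c\big(b_\omega^{-1}f(\chi_\omega(u)),\,t\big)\qquad(u\in S^{k-1},\ t\in I).$$
This is a continuous cellular extension to $A\cup X^{(k)}$.

As $\omega$ runs through one orbit, the sets $b_\omega^{-1}f(\partial\omega)=\varphi(g_\omega)^{-1}f(g_\omega\partial\omega_0)$ lie in a single compact set $L_0$. So $f(\omega)\subseteq b_\omega L$ throughout that orbit, where $L=c(L_0\times I)\cup\{y_0\}$. By (1), $f(g\omega)\subseteq\varphi(g)D_\omega L$ for all $g$.

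Thus the control condition holds for each closed cell. This suffices, since every compact set lies in finitely many closed cells. Induction on $k$ gives the extension to $X$. ∎

We also need the usual way of completing a complex to a model. Let $W$ be a nonempty $(m-1)$-connected $G$-CW complex of dimension $\le m$ with compact open cell stabilisers. Then *$W$ is the $m$-skeleton of a model*. Indeed, the image of a map $S^m\to W$ lies in a finite subcomplex, so it is fixed pointwise by a compact open subgroup $U$. We can therefore attach an orbit $G/U\times B^{m+1}$ of cells along the translates of this map. Doing so for all such maps gives an $m$-connected complex. Repeating in all higher dimensions gives a contractible one.

**Proof of part 2.** Fix a model $Y$ for $H$ with finitely many orbits of cells in each dimension $\le n$. Let $m$ be an integer with $1\le m\le n$. Let $X$ be a model for $G$ such that $X^{(m-1)}$ has finitely many orbits of cells. For $m=1$, such a model exists with $X^{(0)}=G/U$.

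It suffices to find an $(m-1)$-connected $G$-subcomplex $W$, with finitely many orbits of cells, such that
$$X^{(m-1)}\subseteq W\subseteq X^{(m)}.$$
We can then complete $W$ to a model and continue by induction. The lower skeleta do not change, so for $n=\infty$ their union is the required model.

Lemma 2 gives an $i$-controlled cellular map $f\colon X\to Y$ and an $r$-controlled cellular map $f'\colon Y\to X$. By (C1) and (C2), $f'f$ is $\mathrm{id}$-controlled. Applying Lemma 2 to the pair $(X\times I,X\times\partial I)$ gives an $\mathrm{id}$-controlled cellular homotopy $h\colon X\times I\to X$ from $\mathrm{id}_X$ to $f'f$.

Each of $Y^{(m)}$ and $X^{(m-1)}\times I$ is covered by the translates of a compact set. By (C3) and cellularity,
$$f'(Y^{(m)})\cup h(X^{(m-1)}\times I)$$
lies in a $G$-subcomplex $W\subseteq X^{(m)}$ with finitely many orbits of cells. This $W$ contains $h(X^{(m-1)}\times\{0\})=X^{(m-1)}$.

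Within $W$, the homotopy $h$ deforms the inclusion $X^{(m-1)}\hookrightarrow W$ to the composite
$$X^{(m-1)}\xrightarrow{\ f\ }Y^{(m-1)}\hookrightarrow Y^{(m)}\xrightarrow{\ f'\ }W.$$
The middle map is null-homotopic, by a cellular contraction of $Y$. So the $(m-1)$-skeleton of $W$ contracts in $W$. By cellular approximation, $W$ is $(m-1)$-connected. ∎

This completes the proof of the Theorem.

## 5. Complement: the Schanuel lemma and Brown's criterion

In this section $n$ is finite, and $\mathrm{FP}_m$ is the empty condition for $m<0$.

**Proposition 3** (cf. [CC, 3.11, 3.12]). *If $M$ has type $\mathrm{FP}_n$, then every finitely generated partial resolution of $M$ extends to a resolution that is finitely generated in degrees $\le n$. Moreover, for an exact sequence $0\to M'\to M\to M''\to0$ of $RG$-modules:*

* *(a) if $M'$ and $M''$ are $\mathrm{FP}_m$, then so is $M$;*
* *(b) if $M'$ is $\mathrm{FP}_{m-1}$ and $M$ is $\mathrm{FP}_m$, then $M''$ is $\mathrm{FP}_m$;*
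* *(c) if $M$ is $\mathrm{FP}_m$ and $M''$ is $\mathrm{FP}_{m+1}$, then $M'$ is $\mathrm{FP}_m$.*

*Proof.* For the first assertion, run §3 with $H=G$, $i=r=\mathrm{id}$, and $M$ in degree $-1$. It follows that if a finitely generated permutation module maps onto $M$ with kernel $K$, then $M$ is $\mathrm{FP}_m$ if and only if $K$ is $\mathrm{FP}_{m-1}$. We may assume $m\ge0$.

For (a), choose equivariant maps $P'\to M'$ and $P''\to M$ from finitely generated permutation modules such that $P'\to M'$ and $P''\to M''$ are onto. Then $P'\oplus P''\to M$ is onto, and its kernel is an extension of the kernels of those two surjections. Induct on $m$.

For (b) and (c), let a finitely generated permutation module $P$ map onto $M$ with kernel $K$, and put $K''=\ker(P\to M'')$. Applying (a) to $0\to K\to K''\to M'\to0$ gives (b). Applying (b) to the same sequence gives (c). ∎

**Proposition 4** (cf. [Br], [CC, 4.7]). *Let $X$ be a $G$-CW complex with open stabilisers and $\tilde H_k(X;R)=0$ for $k<n$. Suppose that stabilisers of $p$-cells are $\mathrm{FP}_{n-p}$ over $R$. Let $X$ be the directed union of nonempty $G$-subcomplexes $X_\alpha$, each with finitely many orbits of cells of dimension $\le n$. Then $G$ is $\mathrm{FP}_n$ over $R$ if and only if, for every $\alpha$, there is $\beta\ge\alpha$ such that $\tilde H_k(X_\alpha;R)\to\tilde H_k(X_\beta;R)$ is zero for $0\le k<n$.*

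*Proof.* All chain maps here are equivariant. Call a chain complex $C$ in degrees $\ge-1$ *good* if $C_{-1}=R$ and $C_p$ is $\mathrm{FP}_{n-p}$ for $p\ge0$. The augmented cellular complexes $C(X_\alpha)$ are good, as one sees by inducing resolutions from the open stabilisers.

Suppose that $C$ is good, $-1\le k<n$, and $H_p(C)=0$ for $p<k$. Apply (b) and (c) to the sequences $0\to Z_p\to C_p\to Z_{p-1}\to0$ for $0\le p\le k$, where $Z_p$ denotes the cycles. They show that $R=Z_{-1}$ is $\mathrm{FP}_{k+1}$ if and only if $Z_k$ is finitely generated. Since $C_{k+1}$ is finitely generated,
$$G\text{ is }\mathrm{FP}_{k+1}\iff H_k(C)\text{ is finitely generated}.\tag{2}$$

Now suppose that $G$ is $\mathrm{FP}_m$ with $m\le n$. Then every chain map $u\colon C\to C(X)$ with $C$ good extends to a good complex $C^+\supseteq C$ with $H_k(C^+)=0$ for $k<m$. To see this, kill the homology in degrees $k=-1,\dots,m-1$ in turn. By (2), $H_k$ is generated by finitely many cycles $z$. For each of them, write $uz=\partial x$ and choose a compact open $U$ fixing $z$ and $x$. Add a summand $R[G/U]$ in degree $k+1$ whose generator has boundary $z$ and image $x$. Only finitely many generators are added, so they all map into one $C(X_\beta)$.

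If $G$ is $\mathrm{FP}_n$, take $m=n$ and $C=C(X_\alpha)$. For large $\beta$, the inclusion $C(X_\alpha)\to C(X_\beta)$ factors through $C^+$. It is therefore zero on $H_k$ for $k<n$.

Conversely, assume the vanishing condition and $n\ge1$. By induction on $n$, the group $G$ is $\mathrm{FP}_{n-1}$. Take $m=n-1$. Applying the construction to $R$, placed in degree $-1$, gives a complex $P$ with finitely generated permutation modules in degrees $\ge0$. It also gives a chain map $P\to C(X_\alpha)$ for some $\alpha$.

Choose $\beta$ as in the hypothesis and put $D=C(X_\beta)^+$. Both $P$ and $D$ are exact below degree $n-1$. The composite $P\to D$ is the identity in degree $-1$ and is zero on $H_{n-1}$. Its mapping cone $T$ is therefore exact below degree $n-1$, and
$$H_{n-1}(T)\cong H_{n-1}(D),\qquad Z_0(T)\cong D_0.$$
For $p\ge1$, the module $T_p=D_p\oplus P_{p-1}$ is $\mathrm{FP}_{n-p}$. By (c) and induction on $p$, the module $Z_p(T)$ is $\mathrm{FP}_{n-p}$ for $0\le p<n$. Thus $H_{n-1}(D)$ is finitely generated, and $G$ is $\mathrm{FP}_n$ by (2). ∎
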